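# Survival, equilibrium and complete convergence for the Bolker–Pacala–Dieckmann–Law process in continuous space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Bolker–Pacala–Dieckmann–Law (BPDL) process on $\mathbb R^d$, $d\ge1$, at large but fixed carrying capacity. For general kernels we prove that it survives and, if the intrinsic death rate is positive, has a nontrivial equilibrium. If the constant state of the mean-field equation is stable, there is exactly one nontrivial equilibrium, and complete convergence holds from every initial configuration. From a finite population the convergence is exponentially fast on a linearly growing ball. The stability hypothesis holds, for example, for every positive definite competition kernel.

## 1. Introduction

A configuration of plants is a locally finite set $\eta\subset\mathbb R^d$, identified with its counting measure. In the BPDL process $(\nu_t)$,

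- plants are born at $x$ with rate density $\gamma\,D*\nu_t(x)$;
- a plant at $x$ dies at rate $\mu+U*\nu_t(x)/N$.

Here $\gamma>\mu\ge0$, and we put $\rho=\gamma-\mu$. In the notation of [FM], $N=1/\alpha$, and $\rho N$ is the carrying capacity.

Throughout, $D$ and $U$ are even probability densities, continuous almost everywhere and bounded by $Ce^{-c|x|}$, and $U$ is bounded away from zero on a punctured neighbourhood of $0$. The value $U(0)$ is arbitrary, so plants may or may not compete with themselves. The state space is
$$\Omega=\{\eta:\ \langle\eta,e^{-\varepsilon|\cdot|}\rangle<\infty\text{ for all }\varepsilon>0\}.$$

Fournier and Méléard [FM] proved that on bounded time intervals $\nu_t/N$ approaches a solution of
$$\partial_tu=\gamma D*u-\mu u-u\,U*u. \tag{1}$$
They left three questions open. Does the process survive? Does it have a nontrivial equilibrium? Conditioned on survival, does it converge to an equilibrium of density about $\rho N$? The existence of a limiting distribution is called the central mathematical topic concerning the model in [BMW]. The main obstacle is that nonlocal competition destroys monotonicity.

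### Previous results

- [FM] sketch a proof of survival on $\mathbb Z^d$ with on-site competition. They show that a Poisson process is infinitesimally invariant when $\mu=0$, $D=U$ and $U(0)=0$.
- For a lattice diffusion version, Etheridge [E] proves survival when dispersal dominates competition. Hutzenthaler and Wakolbinger [HW] prove convergence in the monotone, on-site case.
- Birkner and Depperschmidt [BD] prove complete convergence for a discrete-time, finite-range lattice analogue whose competition is a small perturbation of on-site competition. See [BCČ] for a general framework for such lattice systems.
- Maillard and Penington [MP] prove survival and an approximate shape theorem on $\mathbb Z^d$, with nonlocal competition and large $N$. They do not treat equilibria.
- In $\mathbb R^d$, the evolution of correlation functions is constructed in [FKK, KK]. The infinite Markov process is constructed in [KR] for the variant with immigration in place of reproduction.

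To my knowledge, the three questions have remained open for the original model in $\mathbb R^d$.

### Results

**Theorem 1.** For all large $N$, the process survives with positive probability from every finite nonempty configuration. If $\mu>0$, it has a translation invariant stationary law that gives no mass to $\varnothing$.

Call (1) *stable* if the following two conditions hold.

- **(S1)** $\gamma\hat D(k)-\rho\hat U(k)<\gamma$ for all $k\in\mathbb R^d$.
- **(S2)** The only continuous solution of (1) on $\mathbb R\times\mathbb R^d$ with $0<\inf u\le\sup u<\infty$ is $u\equiv\rho$.

These say that the constant $\rho$ is linearly stable and that there is no competing pattern. They can fail [KT].

**Theorem 2.** Suppose (1) is stable. For all large $N$ there is a translation invariant stationary law $\pi=\pi_N$, with $\pi(\{\varnothing\})=0$, that has the following properties.

1. Let $\eta\in\Omega$, and let $\theta(\eta)$ be the probability that some bounded set is occupied at arbitrarily large times. Then
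$$\mathbb P_\eta(\nu_t\in\cdot)\longrightarrow\theta(\eta)\,\pi+(1-\theta(\eta))\,\delta_\varnothing$$
in total variation on bounded sets. In particular, every stationary law is a mixture of $\pi$ and $\delta_\varnothing$.
2. If $\eta$ is finite, then $\theta(\eta)$ is the survival probability, and the total variation distance on the ball of radius $ct$ is at most $C_\eta e^{-ct}$.
3. If $|f|,|g|\le1$ depend only on the balls of radius $|x|/10$ about $0$ and $x$ respectively, then $|\mathrm{Cov}_\pi(f,g)|\le Ce^{-c|x|}$.
4. For $g\in C_c(\mathbb R^d)$, $\ \int|\langle\eta,g\rangle/N-\rho\int g|\,\pi_N(d\eta)\to0$ as $N\to\infty$.

The constants in 2 and 3 depend on $N$.

**Theorem 3.** Equation (1) is stable in each of these cases:

- (a) $\gamma D\ge\rho U$. This is Assumption C of [FM], and includes $D=U$.
- (b) $\hat U\ge0$. This includes Gaussian and exponential competition, with any $D$, $\gamma$, $\mu$.
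- (c) $\mu>0$, $U$ is arbitrary, and $D$ is replaced by $\lambda^{-d}D(\cdot/\lambda)$ with $\lambda$ large.

Some lower bound on $N$ is necessary, since a finite population dies out when $\mu+U(0)/N\ge\gamma$. Our bound is not explicit.

### Method

Survival comes from a Gaussian test function that grows even next to a dense population (Section 3).

Uniqueness is harder, because two copies driven by the same noise need not coalesce. We use (S1) to show that they come within a polylogarithmic number of plants of each other. A change of measure then hides the remaining plants in the demographic noise (Section 6). This second step is not a local construction, so we make it global through a weighted Dobrushin contraction (Section 7).

Constants $c,C>0$ do not depend on $N\ge1$ unless we say so. We write $\mathcal L$ for the generator, $P_t$ for the semigroup, and $B_r=B(0,r)$.

## 2. Construction and upper bounds

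Rescaling space multiplies $N$ by a constant, so we may assume $U\ge u_0>0$ on $[-1,1]^d\setminus\{0\}$. For a *site* $z\in\mathbb Z^d$, put $Q_z=z+[0,1)^d$ and $n_z(\eta)=|\eta\cap Q_z|/N$.

Let $\varphi(x)=e^{-\kappa_0|x|^2}$ and
$$\Lambda(x)=\frac{D*\varphi(x)}{\varphi(x)}=\int D(y)e^{-\kappa_0|y|^2}\cosh(2\kappa_0x\cdot y)\,dy .$$
Fix $\kappa_0>0$ so small that $\gamma\Lambda(0)\ge\mu+3\rho/4$. Since $D$ gives mass $O(r)$ to every slab of width $r$, we can then fix $a>0$ such that
$$\Lambda(x)\ge\max(\Lambda(0),\,ce^{2a|x|}),\qquad D(x),U(x)\le Ce^{-4a|x|}. \tag{2}$$
Define the local density
$$\Psi_x(\eta)=\frac1N\sum_{y\in\eta}e^{-a|x-y|}.$$
Both $D*\eta(x)$ and $U*\eta(x)$ are at most $CN\Psi_x$.

A *weight* is a positive function $w$ with $w(x)\le e^{a|x-y|}w(y)$ for all $x,y$. Every weight satisfies $D*w\le Cw$ and
$$\frac1N\sum_{x\in\eta}w(x)\,U*\eta(x)+C\langle\eta,w\rangle\ \ge\ cN\sum_zw(z)n_z^2\ \ge\ c'\sum_{x\in\eta}w(x)\Psi_x. \tag{3}$$
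The first inequality counts pairs in the same cube. The second follows from $w(z)\le e^{a|z-z'|/2}\sqrt{w(z)w(z')}$ and Cauchy–Schwarz.

We use a Poisson construction as in [FM, GK]. Let $\Pi$ be a unit Poisson process of points $(t,x,u)\in\mathbb R_+\times\mathbb R^d\times\mathbb R_+$. Such a point produces a plant at $x$ if $u\le\gamma D*\nu_{t-}(x)$. Each potential plant $x$ also carries an independent unit Poisson process of points $(t,u)$, which kill it if $u\le\mu+U*\nu_{t-}(x)/N$.

Ignoring deaths gives a branching random walk $\bar\nu$. A *solution* is an adapted process that is contained in $\bar\nu$ and obeys these rules. For a weight $w$, a generator computation gives
$$\mathbb E\langle\bar\nu_t,w\rangle\le e^{Ct}\langle\eta,w\rangle,\qquad \mathbb E\exp\big(e^{-Ct}\langle\bar\nu_t,w\rangle\big)\le e^{\langle\eta,w\rangle}. \tag{4}$$
In the second bound $w$ is bounded and $C$ depends on $\sup w$. In particular, all moments of $n_z(\bar\nu_t)$ grow subexponentially in $z$. This justifies Dynkin's formula for the polynomial functionals below. For exponential functionals we localize and use Fatou's lemma.

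**Lemma 4 (finite speed of influence).** For a large enough fixed $p$, put $H_y(\eta)=\sum_ze^{-a|z-y|}(1+n_z)^p$. Let $\nu,\nu'$ be solutions from $\eta,\eta'$ with the same noise, and let $\Delta_t=\nu_t\triangle\nu'_t$. Then, for every weight $w$,
$$\mathbb E\sum_{y\in\bigcup_{s\le t}\Delta_s}w(y)\le Ce^{Ct}\sum_{y\in\Delta_0}w(y)\big(H_y(\eta)+H_y(\eta')\big).$$

*Proof.* By monotone convergence we may assume $w=O(e^{-a|\cdot|})$. Define $H^+$ like $H$, with exponent $p+1$.

Births in $Q_z$ occur at rate at most $CN\sum_{z'}e^{-4a|z-z'|}n_{z'}$, and raise $(1+n_z)^p$ by at most $C_p(1+n_z)^{p-1}/N$. Deaths in $Q_z$ occur at rate at least $u_0Nn_z(n_z-1)_+$, and lower it by at least $pn_z^{p-1}/N$. Hence
$$\mathcal LH_y\le C_pH_y-\tfrac12u_0pH_y^+.$$

Let $\mathbf H,\mathbf H^+$ denote sums over the two copies, and put $F=\sum_{y\in\Delta}w(y)\mathbf H_y$. A discrepancy at $y$ creates new ones through births with rate density at most $\gamma D(x-y)$, and through the death of $x\in\nu\cap\nu'$ at rate at most $U(x-y)/N$. Ignore the disappearance of discrepancies and use $w(x)\mathbf H_x\le e^{2a|x-y|}w(y)\mathbf H_y$. This gives
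$$\mathcal LF\le\sum_{y\in\Delta}w(y)\big[C_p\mathbf H_y-\tfrac12u_0p\,\mathbf H^+_y+C\Psi_y(\nu)\mathbf H_y\big].$$
The last constant does not depend on $p$, because deaths decrease $H$. The inequality $st^p\le s^{p+1}+t^{p+1}$ gives $\Psi_y\mathbf H_y\le C\mathbf H_y^+$, again uniformly in $p$. So $\mathcal LF\le CF$ for a large fixed $p$, and $\mathbb EF_t\le e^{Ct}F_0$.

Finally, the weight of new discrepancies accumulates at rate at most $C\sum_{y\in\Delta}w(y)(1+\Psi_y)\le CF$. ∎

The lemma gives pathwise uniqueness. With $w=e^{-a|\cdot|}$, it also shows that the finite processes started from $\eta\cap B_r$ stabilize on bounded space-time regions, almost surely along a subsequence $r\to\infty$. By dominated convergence the limit is a solution. We thus obtain a strong Markov process on $\Omega$.

The same estimate gives the following fact.

> **(A)** If $f$ is bounded and local, then $P_tf(\eta\cap B_r)\to P_tf(\eta)$ in $L^1$, uniformly over laws of $\eta$ with a common bound on $\sup_z\mathbb En_z^{p+1}$.

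The next lemma is a form of coming down from infinity; compare [MP].

**Lemma 5.** For finite nonempty $B\subset\mathbb Z^d$, put $Y=|B|^{-1}\sum_{z\in B}\Psi_z$. There is a constant $M$ such that, for all $B$, all $\eta\in\Omega$ and all $t\ge1$,
$$\mathbb E_\eta\exp\big(N|B|(Y(\nu_t)-M)\big)\le C.$$

*Proof.* The weight $w=\sum_{z\in B}e^{-a|\cdot-z|}$ satisfies $w\le C$ and $\sum_zw(z)\le C|B|$. Put $X=\langle\eta,w\rangle=N|B|Y$. By (3) and Cauchy–Schwarz,
$$\mathcal Le^X\le e^XN|B|(CY-cY^2).$$
Let $y(t)=y_*(1+1/t)$ and $F=\exp(N|B|(Y-y(t)))$. Then
$$(\partial_t+\mathcal L)F\le FN|B|\big(CY-cY^2+y^2/y_*\big).$$
For a large constant $y_*$, this is nonpositive when $Y\ge y/2$. Otherwise it is at most $CN|B|y^2e^{-N|B|y/2}\le C$. Since $F\to0$ as $t\downarrow0$, we get $\mathbb EF\le C$ at time $1$. Take $M=2y_*$ and use the Markov property. ∎

Consequently, all moments of $\Psi_x(\nu_t)$ and $H_x(\nu_t)$ are bounded uniformly in $x$, $\eta$, $N$ and $t\ge1$. Combining the lemma with (4), for each $M'$ there is $M''$ such that
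$$\mathbb P_\eta\Big(\sup_{k\le t\le k+1}\Psi_z(\nu_t)>M''\text{ for all }z\in B\Big)\le Ce^{-N|B|}. \tag{5}$$
This holds for all $k\ge1$, and also for $k=0$ if $Y(\eta)\le M'$.

## 3. Good sites spread

By (3), there are constants $C_1,c_1$ such that, for every weight $w$,
$$\mathcal L\langle\eta,w\rangle\le C_1\langle\eta,w\rangle-c_1\sum_{x\in\eta}w(x)\Psi_x. \tag{6}$$
Let $\eta_*$ be a $\mathbb Z^d$-periodic configuration with $\lceil N\rceil$ plants in each cube. For $A\subset\mathbb Z^d$, let $\eta^A$ equal $\eta_*$ on the cubes indexed by $A$, and $\eta$ elsewhere.

We fix three constants in turn.

- $M_0$ exceeds $M+1$, $(2C_1+2)/c_1$ and $1+\sup_{x,N}\Psi_x(\eta_*)$.
- $M_1\ge2M_0$ is a multiple of $M_0$, specified in Lemma 7.
- $M_2$ is the constant $M''$ of (5) for $M'=e^{a\sqrt d}M_1$.

Given $R$ and $b_1\le1$, call a site $z$ *good* if $\Psi_z\le M_1$ and $n_{z'}\ge b_1$ for some site $z'$ with $|z'-z|\le R$. Call it *very good* if moreover $\Psi_z\le M_0$. Write $G(\eta)\supset G^+(\eta)$ for these sets of sites. Then $G^+(\eta_*)=\mathbb Z^d$, and
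$$G^+(\eta)\subset G(\eta^A),\qquad H_y(\eta^A)\le CH_y(\eta)\qquad\text{for all }A. \tag{7}$$
Sites $z,z'$ are *neighbours* if $\|z-z'\|_\infty\le1$. In particular each site is its own neighbour.

**Lemma 6.** There are $R$, $b_1$ and an integer $T_0$, independent of $N$, such that the following holds for large $N$. If every site of a finite set $B$ has a neighbour in $G(\eta)$, and $t_0\in[T_0,2T_0]$, then
$$\mathbb P_\eta\big(G^+(\nu_{t_0})\cap B=\varnothing\big)\le e^{-cN|B|}.$$

*Proof.* Put $S_z=\langle\eta,\varphi(\cdot-z)\rangle/N$. Then
$$\mathcal LS_z=\frac1N\sum_{x\in\eta}\varphi(x-z)\big[\gamma\Lambda(x-z)-\mu-U*\eta(x)/N\big].$$
Suppose $\Psi_z\le M_2$. Then $U*\eta(x)/N\le Ce^{a|x-z|}$. By (2), the bracket is at least $\rho/2$ when $|x-z|$ exceeds a constant $R_0$. For $|x-z|\le R_0$, splitting $\eta$ at distance $r$ from $z$ gives
$$U*\eta(x)/N\le Ce^{\kappa_0r^2}S_z+Ce^{2aR_0-ar}M_2 .$$
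This is at most $\rho/4$ if $r$ is large and then $S_z$ is small. So for some $b_0\in(0,1)$,
$$\mathcal LS_z\ge\tfrac\rho2S_z\quad\text{whenever }\Psi_z\le M_2\text{ and }S_z\le b_0. \tag{8}$$

Choose $R$ large and then $b_1$ small, so that $S_z\ge b_0/2$ and $\Psi_z\le M_0$ force $z$ to be very good. This is possible because $\varphi(x)e^{a|x|}\to0$. We also require $\int_{B_{R-2\sqrt d}}D\ge1/2$. If $z$ has a good neighbour, then $\Psi_z\le e^{a\sqrt d}M_1$ and $S_z\ge b_2$, for some constant $b_2\in(0,b_0/2)$. Take $T_0\ge4b_0/(\rho b_2)$.

Let $Z^z$ be the martingale part of $S_z(\nu_t)$, stopped when $\Psi_z>M_2$ or $|Z^z|>b_2/2$. Suppose it is not stopped by time $t_0$. The absolutely continuous process $S_z-Z^z$ starts at or above $b_2$. By (8), it increases at speed at least $\rho b_2/4$ as long as it is below $b_0-b_2/2$. Hence $S_z(\nu_{t_0})\ge b_0/2$.

So a site $z\in B$ can fail to be very good for only $2T_0+3$ reasons:

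- $\Psi_z(\nu_{t_0})>M_0$;
- $\Psi_z$ exceeds $M_2$ during $[k,k+1]$, for one of $k=0,\dots,2T_0-1$;
- $Z^z_{t_0}>b_2/2$, or $Z^z_{t_0}<-b_2/2$.

The probability that all sites of a given $B'\subset B$ fail for the same given reason is at most $Ce^{-cN|B'|}$. For the first two kinds this is Lemma 5 and (5).

For the third kind, the martingale $\sum_{z\in B'}Z^z$ has jumps at most $C/N$. While $\Psi_z\le M_2$, the absolute jumps of $S_z$ accumulate at rate at most $C$. The predictable quadratic variation of the sum at time $t_0$ is therefore at most $C|B'|/N$, and Freedman's inequality gives the bound.

If all sites of $B$ fail, at least $|B|/(2T_0+3)$ of them fail for the same reason. A union bound over the reasons and the $2^{|B|}$ subsets finishes the proof. ∎

### Comparison with oriented percolation

Declare the points of $\mathbb Z^d\times\{0,1,\dots\}$ closed independently with a fixed small probability $\varepsilon_0$. Put $\xi_0^B=B$. Let $\xi^B_{m+1}$ be the set of neighbours of those $z\in\xi_m^B$ for which $(z,m)$ is open.

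We use standard estimates for supercritical oriented percolation; see [D] and [HS, §4.2]. There are $c_0>0$ and $v_0\in(0,1]$ such that
$$\mathbb P(\xi^B\text{ dies out})\le e^{-c_0|B|},\qquad \mathbb P(\xi^B_m\ne\varnothing,\ \xi^B\text{ dies out})\le Ce^{-c_0m}, \tag{9}$$
$$\mathbb P(\xi_m^B\neq\varnothing,\ \xi^B_m\cap A=\varnothing)\le e^{-c_0|A|}+Ce^{-c_0m}\quad\text{if }\operatorname{diam}(A\cup B)\le v_0m. \tag{10}$$
Estimate (10) combines (9) for the time-reversed process with the exponential bound in [HS] on the probability that surviving forward and reversed processes miss each other.

Take $N$ so large that $e^{-cN}\le\varepsilon_0$ in Lemma 6. Then, for finite $B$, $n\ge1$ and $t_0\in[T_0,2T_0]$,
$$\mathbb P_\eta\big(G^+(\nu_{nt_0})\cap B=\varnothing\big)\le\mathbb P\big(\xi^B_n\cap G(\eta)=\varnothing\big). \tag{11}$$
For $n=1$ the right side is $\varepsilon_0^k$, where $k$ counts the sites of $B$ with a good neighbour, so this is Lemma 6. The general case follows by induction, conditioning at time $(n-1)t_0$.

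To measure the holes of a set $A\subset\mathbb Z^d$ near a site $y$, put $\kappa=c_0v_0/4$ and
$$W_y(A)=\sum_{m\ge0}e^{\kappa m}\,\mathbb P(\xi^y_m\ne\varnothing,\ \xi^y_m\cap A=\varnothing)\in[0,\infty].$$
This is decreasing in $A$, and $W_y(\mathbb Z^d)=0$. By (11) and (9),
$$\mathbb E_\eta W_y(G^+(\nu_{nT_0}))\le\sum_me^{\kappa m}\,\mathbb P\big(\xi_m^y\neq\varnothing,\ \xi^y_{m+n}\cap G(\eta)=\varnothing\big)\le e^{-\kappa n}W_y(G(\eta))+C. \tag{12}$$

## 4. Survival and existence of an equilibrium

In this section $N$ is large and fixed. Call $x\in\eta$ *uncrowded* if $\Psi_x(\eta)\le M_0$. Let $\Gamma$ be the set of configurations with an uncrowded plant.

A *trial* starts from an uncrowded plant $x\in Q_z$ and depends on two large integers $K_0,k_0$. *Level $k$* means that $B(z,v_0K_0k/2)$ contains at least $k$ good sites. The trial checks for level $k_0$ after time $1+k_0T_0$. Having found level $k$, it checks for level $2k$ after a further time $K_0kT_0$. It ends at the first negative check, and it *succeeds* if it never ends.

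**Lemma 7.** The integers $K_0,k_0$ can be chosen so that, uniformly in the starting configuration, a trial succeeds with probability at least some $\varepsilon(N)>0$, and the step from level $k$ to level $2k$ fails with conditional probability at most $Ce^{-ck}$.

*Proof.* Suppose level $k$ holds. Let $B$ contain each site of $B(z,v_0K_0k/2)$ independently with probability $q$, where $(1-q)^{-2}=e^{c_0/2}$. Let $X$ be the number of good sites in this ball at the next check. By (9)–(11), for large $K_0$,
$$\mathbb E(1-q)^X\le\mathbb Ee^{-c_0|B|}+e^{-c_0k}+Ce^{-c_0K_0k}\le Ce^{-c_0k}.$$
Thus $\mathbb P(X<2k)\le Ce^{-c_0k/2}$. Choose $k_0$ so that these bounds, for $k=k_0,2k_0,4k_0,\dots$, sum to at most $1/2$. If $z$ is good at time $1$, then Lemma 6 gives level $k_0$ with probability at least $1/2$, for large $N$.

It remains to make $z$ good at time $1$. Choose $z'$ with $|z'-z|\le R$ and $\int_{Q_{z'}}D(\cdot-x)\ge c$. With probability bounded below in terms of $N$, the process $\Pi$ has exactly $\lceil N\rceil$ points in
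$$\{(t,y,u):\ t\le1,\ y\in Q_{z'},\ u\le\gamma D(y-x)\}.$$
Condition on these points. Then $\bar\nu$ is dominated by the branching random walk started from $\eta$ together with their locations. By (4), $\mathbb E\Psi_z(\bar\nu_1)\le CM_0$, and we choose $M_1\ge2CM_0$. So $\Psi_z(\bar\nu_1)\le M_1$ with conditional probability at least $1/2$.

On that event, $x$ and the $\lceil N\rceil$ new plants have bounded death rates until time $1$. Their death clocks are independent of $\Pi$, so they all survive with probability at least $e^{-CN}$. Then $z$ is good. ∎

We now use a restart argument, as in [D]. Run an independent Poisson clock of rate one. Whenever it rings while $\nu_t\in\Gamma$ and no trial is in progress, start a trial. Let $\tau_*\le\infty$ be the starting time of the successful trial, and let $O_t$ be the time spent in $\Gamma$ up to $t$.

Each round contributes to $O_{\tau_*}$ at most an exponential waiting time, plus the length of the trial if it fails. By Lemma 7, given the past, this contribution has a uniform exponential tail, and the round is the last with probability at least $\varepsilon(N)$. Hence $O_{\tau_*}$ has an exponential tail.

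By (6) and the choice of $M_0$,
$$\langle\nu_t,w\rangle\exp\big((C_1+2)t-(2C_1+2)O_t\big)$$
is a supermartingale. Taking $w=e^{-a|\cdot|}$ gives
$$\langle\nu_t,e^{-a|\cdot|}\rangle\to0\quad\text{almost surely on }\{\tau_*=\infty\}. \tag{13}$$
For finite $\eta$, taking $w=1$ gives
$$\mathbb P_\eta(\tau_*>t,\ \nu_t\ne\varnothing)\le\mathbb P_\eta(O_{\tau_*}>t/2)+|\eta|e^{-t}\le C_\eta e^{-ct}, \tag{14}$$
with constants depending on $N$.

**Proof of Theorem 1.** A finite nonempty population spends positive time in $\Gamma$. Otherwise the supermartingale would force it to die out, and it would pass through a one-plant configuration, which lies in $\Gamma$. So $\tau_*<\infty$ with positive probability, and on that event the process survives.

Now let $\mu>0$, and start from $\eta_*$. For local events $E$, let $\pi(E)$ be the limit of $t^{-1}\int_0^t\mathbb P(\nu_s\in E)\,ds$ along a fixed ultrafilter as $t\to\infty$.

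Fix $r,\varepsilon>0$. Plants die at rate at least $\mu$, and birth rates have bounded second moments. So there is $K$ such that, with probability at least $1-\varepsilon$ for every large $s$, each plant of $\nu_s\cap B_r$ comes from a point of $\Pi$ in $[s-K,s]\times B_r\times[0,K]$.

For events $E$ determined in $B_r$, it follows that $\pi(E)\le\varepsilon+\lambda(E)$. Here $\lambda(E)$ is the expected number of subsets of those Poisson points whose locations form a configuration in $E$. Since $\lambda$ is a finite measure, $\pi$ is countably additive on such events.

Thus $\pi$ extends to a probability law. It is carried by $\Omega$ by Lemma 5, and it is stationary by (A). By (9) and (11), $\pi(\eta\cap B_r=\varnothing)\to0$ as $r\to\infty$. Finally, $\pi$ is $\mathbb Z^d$-invariant, and averaging over shifts in $Q_0$ makes it translation invariant. ∎

## 5. The density becomes flat

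In Sections 5–7 we assume that (1) is stable.

Fix $\delta\in(0,\rho/2)$, to be chosen in Section 6. Fix an even, continuous, compactly supported probability density $\chi$ with $\rho\|U-U*\chi\|_1\le\delta$. Write $\tilde\eta=\eta/N-\rho\,dx$. Call $\eta$ *flat at $y$* if $\Psi_y\le e^{a\sqrt d}M_2$ and
$$|J*\tilde\eta(y)|\le\delta\quad\text{for }J\in\{D,\ U,\ \chi,\ |U-U*\chi|\}, \tag{15}$$
$$\|J*(U(\cdot-y)\tilde\eta)\|_1\le\delta\quad\text{for }J\in\{D,U\}. \tag{16}$$

For $f\in C_c$, the drift of $\langle\nu_t,f\rangle/N$ is exactly the weak form of the right side of (1), evaluated at $\nu_t/N$. Let $Z^f$ be the remaining martingale. Choose $f_1,f_2,\ldots\in C_c$ containing, for each integer $r$, a dense subset of the continuous functions supported in $B_r$.

**Lemma 8.** There is $j$ with the following deterministic property. Suppose that $N\ge j$ and that a path on $I=[-jT_0,jT_0]$ satisfies:

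- every site $|z|\le j$ has $\Psi_z\le M_2$ throughout $I$, and is good at all times in $I\cap T_0\mathbb Z$;
- $Z^{f_1},\dots,Z^{f_j}$ oscillate by at most $1/j$ on $I$.

Then the path is flat on $Q_0$ throughout $[0,T_0]$.

*Proof.* Suppose there is a counterexample for each $j$, and write $m^j_t=\nu^j_t/N_j$. The drifts are locally bounded. By Arzelà–Ascoli, a subsequence converges vaguely, locally uniformly in time, to a path $(m_t)_{t\in\mathbb R}$. This path has uniformly bounded local mass. At times in $T_0\mathbb Z$, every ball of a fixed radius has mass at least $b_1$. The bounds on $\Psi$ control the tails in all limits below.

Let $U_0\ge0$ be continuous and compactly supported, with $U_0(0)>0$ and $U_0\le U$ off the origin. Since $N_j\to\infty$, diagonal terms vanish in the limit, and weakly
$$\gamma D*m_t-Cm_t\ \le\ \partial_tm_t\ \le\ \gamma D*m_t-(U_0*m_t)\,m_t.$$
Iterating the left inequality gives, for $s<t$ and every $k$,
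$$m_t\ge e^{-C(t-s)}\frac{(\gamma(t-s))^k}{k!}D^{*k}*m_s .$$
The function $D*D$ is continuous and positive at $0$. So $D^{*k}$ is bounded below on any given ball, for large even $k$. Hence $m_t\ge c\,dx$ for all $t$. The right inequality now gives $\partial_tm_t\le C\,dx-c\,m_t$ on all of $\mathbb R$, so $m_t=u_t\,dx$ with $c\le u\le C$.

Since $U$ is continuous almost everywhere, the quadratic term now passes to the limit, and $u$ solves (1) weakly. It has the continuous version
$$u_t(x)=\int_{-\infty}^t\gamma D*u_s(x)\exp\Big(-\int_s^t(\mu+U*u_r(x))\,dr\Big)ds. \tag{17}$$
By (S2), $u\equiv\rho$.

Therefore $m^j_{t_j}$, shifted by $y_j$, converges vaguely to $\rho\,dx$, for any $t_j\in[0,T_0]$ and $y_j\in Q_0$. The quantities in (15) tend to zero, because the functions $J$ are continuous almost everywhere. After the shift, the functions inside the norm in (16) tend to zero pointwise and are dominated by $Ce^{-a|\cdot|}$. So the path is flat for large $j$, a contradiction. ∎

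From now on put
$$n=\lceil\log^2N\rceil,\qquad T=6nT_0,\qquad L=T^{3/2},\qquad \mathcal W_x(A)=1+\sum_ye^{-|x-y|/T}W_y(A).$$

**Lemma 9.** Let $N$ be large and $\mathcal W_0(G(\eta))\le N$. With probability at least $1-N^{-3/4}$, the process is flat on $B_L$ throughout $[T/2,T]$.

*Proof.* For $|y|\le3L$ we have $W_y(G(\eta))\le Ne^{3\sqrt T}$. Let $|z|\le2L$ and $B=z+\{-n,\dots,n\}^d$. By (11), the probability that $B$ has no good site at time $nT_0$ is at most
$$e^{-c_0|B|}+\sum_{y\in B}e^{-\kappa n}W_y(G(\eta))\le1/N.$$
Apply Lemma 6 along a path of neighbours that leads from a good site of $B$ to $z$ and then stays at $z$. Except with probability $2/N$, the site $z$ is good at all times $iT_0$ with $2n\le i\le7n$.

After time $1$, each $Z^f$ has variance at most $C_f/N$ per unit time, by Lemma 5. Doob's inequality and (5) show that the hypotheses of Lemma 8 fail with probability $O(1/N)$ for each of the $O(L^dT)$ space-time translates that we need. ∎

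## 6. A local perturbation is forgotten

**Proposition 10.** Let $N$ be large. Suppose that $\eta,\eta'$ agree outside $Q_0$, and that $\mathcal W_0(G(\cdot))\le N$ and $H_0\le N$ for both. Then
$$\|P_T(\eta,\cdot)-P_T(\eta',\cdot)\|_{\rm TV}\le N^{-1/13}.$$

*Proof.* Drive the two processes by the same noise. Put $\sigma_t=\nu_t-\nu'_t$, and let $\Delta_t$ be its support. Since $|\Delta_0|\le2N^2$, Lemma 4 with $w=e^{a|\cdot|}$ shows that $\Delta_t\subset B_{L/2}$ for all $t\le T$, except with probability $1/N$.

**Step 1: few discrepancies remain.** Measure time from $T/2$. Let $\tau$ be the first time at which $\Delta_t\not\subset B_{L/2}$ or one of the copies is not flat on $B_L$. By Lemma 9, $\mathbb P(\tau<T/2)\le3N^{-3/4}$. Put
$$k(t)=\mathbb E\big[|\Delta_t|;\ t<\tau\big],\qquad h(t)=\sum_{J\in\{D,U\}}\mathbb E\big[\|J*\sigma_t\|_{L^1(B_L)};\ t<\tau\big].$$
Flatness gives $k\le CNL^d$. In this step, constants $C$ do not depend on $\delta$ or $\chi$.

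Let $\mathcal A$ be convolution by $\gamma D-\rho U-\gamma\delta_0$. By (S1), its spectrum in the Banach algebra $\mathbb C\delta_0\oplus L^1$ is a compact subset of $(-\infty,0)$. By the spectral radius formula, $e^{t\mathcal A}$ is convolution by a measure of total variation at most $Ce^{-\beta t}$, for some $\beta\in(0,\rho/2]$.

The drift of $\sigma$ is $\mathcal A\sigma-\mathcal E$, where
$$\mathcal E=(U*\tilde\nu)\,\sigma+(U*\sigma)\,\tilde\nu' .$$
Before $\tau$, (15) and (16) give $\|J*\mathcal E\|_1\le2\delta|\Delta|$ for $J\in\{D,U\}$. Also, $\sigma$ jumps by signed Dirac masses at total rate at most $C|\Delta|$.

On $\{t<\tau\}$, Duhamel's formula reads
$$J*\sigma_t=e^{t\mathcal A}J*\sigma_0-\int_0^te^{(t-s)\mathcal A}J*\mathcal E_s\,ds+\mathcal M_t .$$
Here $\mathcal M_t(x)$ is the integral of $(e^{(t-s)\mathcal A}J)(x-\cdot)$ against the compensated jumps of $\sigma$ up to time $t\wedge\tau$.

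Write $\bar k(t)=\int_0^te^{-\beta(t-s)}k(s)\,ds$, and define $\bar h$ likewise. The Itô isometry gives $\mathbb E\|\mathcal M_t\|_2^2\le C\bar k(t)$. Hence
$$\mathbb E\|\mathcal M_t\|_{L^1(B_L)}\le C\big(L^d\bar k(t)\big)^{1/2}\le\delta\bar k(t)+CL^d/\delta,$$
and so
$$h(t)\le Ce^{-\beta t}k(0)+C\delta\bar k(t)+CL^d/\delta. \tag{18}$$

Before $\tau$, each discrepancy disappears at rate at least $\rho/2\ge\beta$. New ones appear at rate
$$\gamma\|D*\sigma\|_1+\frac1N\sum_{x\in\nu\cap\nu'}|U*\sigma(x)|.$$
Pointwise, $|U*\sigma|\le\chi*|U*\sigma|+|U-U*\chi|*|\sigma|$. By (15), the second term of the rate is therefore at most
$$\int|U*\sigma|\,\frac{\chi*\nu}N\,dx+2\delta|\Delta|.$$
On $B_L$ we have $\chi*\nu/N\le2\rho$. The parts of this integral and of $\|D*\sigma\|_1$ outside $B_L$ are at most $C_\chi e^{-aL}|\Delta|\le\delta|\Delta|$. Here we used $\Delta\subset B_{L/2}$, and $\Psi_x\le Ce^{a|x-y|}$ for $y\in\Delta$. Consequently
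$$k(t)\le e^{-\beta t}k(0)+C\bar h(t)+C\delta\bar k(t). \tag{19}$$

Let $m$ be the supremum of $k(t)/(e^{-\beta t/2}k(0)+L^d/\delta)$, which is finite. Then (18) and (19) give $m\le C(1+\delta m)$. **We fix $\delta$ so that $C\delta\le1/2$.** It follows that $k(T/4)=O(L^d)$.

Let $\zeta,\zeta'$ be the two configurations at this moment, which is the original time $3T/4$. By Markov's inequality, the following hold except with probability $O(L^dN^{-1/12})$:

- $\zeta,\zeta'$ are flat on $B_L$, and they differ by at most $N^{1/12}$ plants, all in $B_{L/2}$;
- from either of them, the process stays flat on $B_L$ for time $T/4$ with probability at least $1-N^{-2/3}$.

**Step 2: the remaining plants leave no trace.** Fix such a pair. We show that $P_{T/4}(\zeta,\cdot)$ is within $O(\sqrt T\,N^{-1/12})$ of $P_{T/4}(\zeta\cup\zeta',\cdot)$. By symmetry, this proves the proposition.

Put $X_0=\zeta'\setminus\zeta$, and first let $\zeta$ be any finite configuration. Define two laws for a jump process $(\omega_t,X_t)$ started from $(\zeta,X_0)$. Under both, $X_t$ only loses plants, at their death rates in $\omega_t\cup X_t$, and all newborn plants join $\omega_t$.

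- Under $\mathbf P$, the birth and death rates of $\omega$ are computed from $\omega\cup X$.
- Under $\mathbf P'$, they are computed from $\omega$ alone.

Thus $\omega\cup X$ is the BPDL process from $\zeta\cup\zeta'$ under $\mathbf P$, and $\omega$ is the BPDL process from $\zeta$ under $\mathbf P'$.

A transition of $\omega$ with rate $r'$ under $\mathbf P'$ has rate $r=r'+\sum_{x\in X}r_x$ under $\mathbf P$, where $r_x\ge0$ is the contribution of $x$. Its contribution to the relative entropy rate of $\mathbf P'$ with respect to $\mathbf P$ is
$$r'\log\frac{r'}r+r-r'\le\frac{(r-r')^2}{r}\le|X_0|\sum_{x\in X_0}\frac{r_x^2}{r'+r_x}.$$
Summed over all transitions, $r_x^2/(r'+r_x)$ becomes
$$I_x(\omega)=\int\frac{\gamma D(y-x)^2\,dy}{D*\omega(y)+D(y-x)}+\sum_{y\in\omega}\frac{N^{-2}U(y-x)^2}{\mu+U*\omega(y)/N+U(y-x)/N},$$
with $0/0=0$. By Pinsker's inequality, the distance we want is at most
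$$\Big(|X_0|\sum_{x\in X_0}\mathbb E_\zeta\int_0^{T/4}I_x(\nu_t)\,dt\Big)^{1/2}+\sum_{x\in X_0}\mathbb E_\zeta\exp\Big(-\int_0^{T/4}\frac{U*\nu_t(x)}N\,dt\Big). \tag{20}$$
The second term bounds $\mathbf P'(X_{T/4}\ne\varnothing)$.

We always have $I_x\le C(1+\Psi_x)$. So the bound (20) extends to infinite $\zeta$ by the finite approximation of Section 2, dominated convergence, and lower semicontinuity of total variation.

If $\omega$ is flat on $B_L$ and $x\in B_{L/2}$, then $I_x(\omega)\le C/N+Ce^{-aL}$. Also, $\mathbb E_\zeta\Psi_x(\nu_t)^2\le C$ for all $t$, by (4) and Lemma 5. Cauchy–Schwarz on the event that flatness fails now gives $\mathbb E_\zeta I_x(\nu_t)\le CN^{-1/3}$. Hence (20) is at most
$$C\big(N^{1/6}\,T\,N^{-1/3}\big)^{1/2}+N^{1/12}\big(e^{-\rho T/8}+N^{-2/3}\big)=O(\sqrt T\,N^{-1/12}).\qquad∎$$

## 7. Contraction and complete convergence

We combine Dobrushin's method [Do] with a Lyapunov weight, in the spirit of [HM]. For $\eta,\eta'$ that agree outside $Q_x$, put
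$$\mathbf W=\mathcal W_x(G(\eta))+\mathcal W_x(G(\eta')),\qquad\mathbf H=H_x(\eta)+H_x(\eta'),\qquad V_x(\eta,\eta')=\mathbf W^{1/4}\mathbf H\ge1 .$$
For bounded measurable $f$, let $[f]_x$ be the supremum of $|f(\eta)-f(\eta')|/V_x(\eta,\eta')$ over such pairs with $V_x<\infty$. Put $[f]=\sum_x[f]_x$.

**Proposition 11.** For large $N$, $\ [P_Tf]\le\frac12[f]$.

*Proof.* Take a pair as above, and drive both processes by the same noise. List the sites $y_1,y_2,\dots$ by increasing distance from $x$. Put $A_j=\{y_1,\dots,y_j\}$ and
$$g_j(\zeta)=f(\zeta^{A_{j-1}})-f(\zeta^{A_j}).$$
By Lemma 4, $\nu_T$ and $\nu'_T$ differ in finitely many plants. Hence
$$P_Tf(\eta)-P_Tf(\eta')=\sum_j\big(\mathbb Eg_j(\nu_T)-\mathbb Eg_j(\nu'_T)\big).$$

Write $y=y_j$. By (7),
$$|g_j(\zeta)|\le C[f]_y\,\mathcal W_y(G^+(\zeta))^{1/4}H_y(\zeta)$$
whenever $\mathcal W_y(G^+(\zeta))<\infty$. By Lemma 5 and (12), both copies satisfy
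$$\mathbb EH_y(\nu_T)^4\le C,\qquad \mathbb E\,\mathcal W_y(G^+(\nu_T))\le e^{|x-y|/T}\big(\mathbf W/N+CT^d\big).$$
Let $q_y$ be the total variation distance between the laws of $g_j(\nu_T)$ and $g_j(\nu_T')$. Couple these two variables maximally and apply Cauchy–Schwarz twice. We get
$$\frac{|\mathbb Eg_j(\nu_T)-\mathbb Eg_j(\nu'_T)|}{V_x(\eta,\eta')}\le[f]_y\cdot Ce^{|x-y|/(4T)}\,\frac{q_y^{1/2}}{\mathbf H}\Big(\frac1N+\frac{T^d}{\mathbf W}\Big)^{1/4}. \tag{21}$$

*Distant sites.* The function $g_j$ depends only on cubes $Q_z$ with $|z-x|\ge|y-x|$, and $|\Delta_0|\le N\mathbf H$. Lemma 4 with $w=e^{a|\cdot-x|}$ gives
$$q_y\le CN\mathbf H^2e^{CT-a|x-y|}.$$
Recall that $N\le e^T$. For a large constant $K$ and $|x-y|>KT$, the coefficient of $[f]_y$ in (21) is therefore at most $N^{-1}e^{-a|x-y|/8}$.

*Nearby sites.* If $\mathbf W\le N$ and $\mathbf H\le N$, then $q_y\le N^{-1/13}$ by Proposition 10. Otherwise one of the denominators $\mathbf W,\mathbf H$ in (21) exceeds $N$. In all cases, for $|x-y|\le KT$ the coefficient is at most $CT^{d/4}N^{-1/26}$.

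These bounds depend only on $x-y$, and their sum over $x$ tends to $0$ as $N\to\infty$. ∎

Now fix a large $N$. Constants may depend on it.

**Proposition 12.** There is $K$ with the following property. Let $\ell\ge1$ be an integer, and let $|f|\le1$ depend only on $B_\ell$. If $\eta$ has at least $K\ell$ good sites in $B_r$, and $t\ge K(r+\ell)$, then
$$|P_tf(\eta)-P_{\ell T}f(\eta_*)|\le Ce^{-c\ell}.$$

*Proof.* We may assume that $\ell$ is large. Put $g=P_{\ell T}f$. By Proposition 11, $[g]\le C\ell^d2^{-\ell}$. Write $t-\ell T=n't_0$, with $n'$ an integer and $t_0\in[T_0,2T_0]$. Let $\zeta=\nu_{n't_0}$, so that $P_tf(\eta)=\mathbb Eg(\zeta)$.

Put $r_1=K_1\ell$ and $A=\{z:|z|>r_1\}$. For large $K_1$, Lemma 4 with $w=e^{a(\ell-|\cdot|)}$ and Lemma 5 give
$$\mathbb E|g(\zeta)-g(\zeta^A)|\le Ce^{-\ell}.$$

Except with probability $Ce^{-c\ell}$, the cubes not indexed by $A$ contain at most $e^{ar_1/2}$ plants of $\zeta$. On this event, every site of
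$$\hat G=G^+(\zeta)\cup\{z:|z|>2r_1\}$$
is good for every $\zeta^{A'}$ with $A'\supset A$. Replacing the remaining cubes one at a time gives
$$|g(\zeta^A)-g(\eta_*)|\le C\sum_y[g]_y\,\mathcal W_y(\hat G)^{1/4}H_y(\zeta). \tag{22}$$
It therefore suffices to show that $\sup_y\mathbb EW_y(\hat G)\le C$.

Let $p_m=\mathbb P(\xi_m^y\ne\varnothing,\ \xi^y_m\cap\hat G=\varnothing)$, with $\xi$ independent of $\zeta$. Take $K_2$ large. There are three cases.

- If $m\ge K_2\ell$, at least $v_0m/2$ of the sites $y+ie_1$, $0\le i\le v_0m$, lie outside $B_{2r_1}$. By (10), $p_m\le Ce^{-2\kappa m}$.
- If $m<K_2\ell$ and $|y|>2r_1+\sqrt dK_2\ell$, then $\xi^y_m\subset\hat G$, so $p_m=0$.
- In the remaining case, (9)–(11) give, for large $K$,
$$p_m\le\mathbb P\big(\xi_m^y\ne\varnothing,\ \xi^y_{m+n'}\cap G(\eta)=\varnothing\big)\le Ce^{-c_0m}+e^{-c_0K\ell}+Ce^{-c_0(m+n')}\le Ce^{-c_0m}.$$

Hence $\sum_me^{\kappa m}p_m\le C$. ∎

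### Proof of Theorem 2

*The law $\pi$.* Apply Proposition 12 to $\eta_*$. It shows that $P_t(\eta_*,\cdot)$ is Cauchy in total variation on each ball. Call the limit $\pi$.

As in Theorem 1, $\pi$ is carried by $\Omega\setminus\{\varnothing\}$, has bounded local moments, and is stationary. Proposition 12 now holds with $\pi(f)$ in place of $P_{\ell T}f(\eta_*)$. Translation invariance will follow from the uniqueness in part 1.

*Parts 1 and 2.* Let $E_\ell$ be the event that some trial starts by time $\ell$, from a plant in $B_{K'\ell}$, and reaches a level of at least $K\ell$. Here $K'$ is a large constant.

On $E_\ell$, at a stopping time bounded by $C\ell$, there are $K\ell$ good sites in $B_{C\ell}$. Let $f$ be as in Proposition 12, and let $t\ge C'\ell$ with $C'$ large. The strong Markov property gives
$$\big|\mathbb E[f(\nu_t);E_\ell]-\pi(f)\mathbb P(E_\ell)\big|\le Ce^{-c\ell}.$$
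Put $\theta=\mathbb P_\eta(\tau_*<\infty)$. Then
$$\begin{aligned}|P_tf(\eta)-\theta\pi(f)-(1-\theta)f(\varnothing)|\le{}& Ce^{-c\ell}+2\,\mathbb P\big(E_\ell\triangle\{\tau_*<\infty\}\big)\\&+2\,\mathbb P(\tau_*=\infty,\ \nu_t\cap B_\ell\ne\varnothing).\end{aligned} \tag{23}$$

By Lemma 7, $\mathbb P(E_\ell,\ \tau_*=\infty)\le Ce^{-c\ell}$. On $\{\tau_*<\infty\}$, the event $E_\ell$ occurs for all large $\ell$. By (13), the last term of (23) vanishes as $t\to\infty$. Letting $t\to\infty$ and then $\ell\to\infty$ proves convergence to $\theta\pi+(1-\theta)\delta_\varnothing$.

By (13), $\theta(\eta)\le\theta$. Conversely, for every $r$,
$$\theta(\eta)\ge\lim_t\mathbb P(\nu_t\cap B_r\neq\varnothing)=\theta\,\pi(B_r\text{ is occupied}).$$
Letting $r\to\infty$ gives $\theta(\eta)=\theta$. Integrating the convergence against a stationary law shows that this law is a mixture of $\pi$ and $\delta_\varnothing$.

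Now let $\eta$ be finite. By (14), $\theta$ is the survival probability, and both $\mathbb P(\ell<\tau_*<\infty)$ and the last term of (23) are exponentially small. By (4) with $w=e^{a|\cdot|}$, the population stays in $B_{K'\ell}$ until time $\ell$, except with probability $C_\eta e^{-\ell}$. Taking $\ell=\lfloor t/C'\rfloor$ in (23) proves part 2.

*Part 3.* Put $r=|x|/10$, which we may take large, and let $F\in\{f,g,fg\}$. Start from $\eta_*$, and let $\zeta=\nu_{iT_0}$. Replace all cubes of $\zeta$ one at a time in $P_{mT}F(\zeta)$, as in (22). The remainder vanishes by Lemma 4, and (12) bounds the weights. Letting $i\to\infty$ gives
$$|\pi(F)-P_{mT}F(\eta_*)|\le Cr^d2^{-m}.$$
Take $m=\lfloor\varepsilon r\rfloor$ with $\varepsilon$ small. Consider the processes started from $\eta_*\cap B(0,2r)$ and $\eta_*\cap B(x,2r)$. Except with probability $Ce^{-cr}$, the following hold up to time $mT$. By Lemma 4, they agree with the process from $\eta_*$ on $B(0,r)$ and $B(x,r)$ respectively. By (4), they stay in $B(0,4r)$ and $B(x,4r)$ respectively.

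Suppressing births outside these two disjoint balls makes the two processes independent. This proves part 3.

*Part 4.* Lemmas 8 and 9 remain valid for any $\delta$, with $g(-\cdot)$ added to the list in (15). Start from $\eta_*$. By (12), $\mathcal W_0(G(\nu_{iT_0}))\le N$ except with probability $O(T^d/N)$, uniformly in $i$. Apply Lemma 9 at time $iT_0$ and let $i\to\infty$. We get
$$\pi_N\Big(\big|\langle\eta,g\rangle/N-\rho\textstyle\int g\big|>\delta\Big)\to0\qquad(N\to\infty).$$
Lemma 5 gives uniform integrability. ∎

## 8. Proof of Theorem 3

Let $u$ be as in (S2), and write $\bar u=\sup u$. Since $\partial_t^2u$ is bounded, $\partial_tu\to0$ along any sequence of points where $u$ approaches its supremum or its infimum.

**(a)** This is the case with a comparison principle; see also [FT]. Put $J=\gamma D-\rho U\ge0$, which has integral $\mu$. Then $\hat J\le\mu<\gamma$, which is (S1). Equation (1) reads
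$$\partial_tu=J*u-\mu u+(\rho-u)\,U*u,$$
and $U*u\ge\inf u>0$. Evaluating near the supremum gives $\bar u\le\rho$. Evaluating near the infimum gives $\inf u\ge\rho$.

**A criterion.** We claim that $u\equiv\rho$ if
$$\gamma\rho\,\bar u^{-2}\big(1-\hat D(k)\big)+\hat U(k)>0\quad\text{for all }k. \tag{24}$$
We localize the Lotka–Volterra entropy, which is used on bounded domains in [P]. Put $v=u-\rho$, $w=e^{-\varepsilon|\cdot|}$ and
$$E(t)=\int w^2\big(u-\rho-\rho\log(u/\rho)\big)\,dx\asymp\|wv\|_2^2 .$$
Since $\partial_tu=\gamma(D*u-u)-u\,U*v$,
$$E'=\gamma\iint D(x-y)w(x)^2\frac{v(x)}{u(x)}\big(v(y)-v(x)\big)-\iint U(x-y)w(x)^2v(x)v(y).$$
Replacing $w(x)^2$ by $w(x)w(y)$ costs $O(\varepsilon)\|wv\|_2^2$. After symmetrization, the first term becomes
$$-\frac{\gamma\rho}2\iint D(x-y)w(x)w(y)\frac{(v(x)-v(y))^2}{u(x)u(y)}.$$
Therefore, with $f=wv$,
$$E'\le-\gamma\rho\,\bar u^{-2}\langle f,f-D*f\rangle-\langle f,U*f\rangle+O(\varepsilon)\|f\|_2^2.$$
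By continuity and the Riemann–Lebesgue lemma, the left side of (24) has a positive infimum. So $E'\le-cE$ for small $\varepsilon$. Since $E$ is bounded on $\mathbb R$, it vanishes, which proves the claim.

**(b)** We have $\hat D(k)<1$ for $k\neq0$, and $\hat U(0)=1$. So $\hat U\ge0$ implies both (S1) and (24).

**(c)** Write $D_\lambda$ for the dilated kernel, with $\lambda\ge1$. Let $m_*$ be the supremum, over all times and all translates of $Q_0$, of the mass of $u$ in that cube. The mass $m$ in any such cube satisfies $m'\le\gamma m_*-u_0m^2$, so $m_*\le\gamma/u_0$. Hence $D_\lambda*u\le C$ and $\bar u\le C/\mu$, uniformly in $\lambda$.

We claim that $\bar u\le\rho+o(1)$ as $\lambda\to\infty$. Take solutions with $\lambda\to\infty$, shifted so that $\bar u-u(0,0)\to0$. Equation (1) at $(0,0)$ then gives $\bar u\,(\rho-U*u(0,0))\ge-o(1)$.

By (17), these solutions are equicontinuous. The spatial oscillation of $D_\lambda*u$ on bounded sets tends to zero. So a subsequence converges to a bounded solution of
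$$\partial_tu=b(t)-u(\mu+U*u),$$
where $b$ does not depend on $x$. Its spatial supremum $u_+(t)$ and infimum $u_-(t)$ satisfy, almost everywhere,
$$u_+'\le b-u_+(\mu+u_-),\qquad u_-'\ge b-u_-(\mu+u_+).$$
Thus $(u_+-u_-)'\le-\mu(u_+-u_-)$ on $\mathbb R$, which forces $u_+=u_-$. In the limit, therefore, $U*u(0,0)=u(0,0)=\lim\bar u$, and the claim follows.

Since $\gamma>\rho$, we have $\gamma\rho/\bar u^2\ge1$ for large $\lambda$. Also, $\hat U>0$ near $0$ and $\inf\hat U>-1$. So $1-\hat D(\lambda k)+\hat U(k)>0$ for all $k$ when $\lambda$ is large. This implies both (S1) and (24). ∎
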